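\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\barQ}{\overline{\mathcal{Q}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ber}{\mathsf{Ber}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Rest}{\mathrm{Rest}}
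\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hardness of Detecting Dense Subhypergraphs\\ from Sparse Noisy Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider testing whether a $G^r(n^\gamma,n^{-\alpha})$ has been planted in the $r$-uniform Erd\H{o}s--R\'enyi hypergraph $G^r(n,n^{-\beta})$. In the \emph{log-density regime} $\alpha<\beta$, where the two densities differ by a polynomial factor, the evidence for hardness has consisted of lower bounds against restricted algorithms. We give average-case reductions into this regime. Their source is sparse learning parity with noise over fields of polynomial size, a standard cryptographic assumption.

For every $r\ge 3$ and every $\gamma<1/2$, we obtain an open set of $(\alpha,\beta)$ in which detection is statistically possible but no polynomial-time test has non-vanishing advantage. For large $r$ the reduction is tight. If $1-\gamma\le 1/(10\sqrt r)$ and $\beta-\alpha<1-\gamma$, then the low-degree threshold $\alpha=\beta/2+r(\gamma-1/2)$ of Dhawan, Mao and Wein is the threshold for all polynomial-time algorithms. The same reduction gives a detection-recovery gap.
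\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The planted dense subgraph problem and its hypergraph version are among the most widely used sources of conjectured average-case hardness. One observes an $r$-uniform hypergraph on $n$ vertices and must decide how it was generated:
\begin{itemize}
\item under the \emph{null distribution}, all hyperedges appear independently with probability $q$;
\item under the \emph{planted distribution}, a hidden set contains each vertex with probability $\rho$, and the probability is raised to $p$ for the hyperedges inside that set.
\end{itemize}
Polynomial inapproximability results need a polynomial ratio $p/q$. They therefore use the \emph{log-density regime} \cite{BCCFV10}, in which $p=n^{-\alpha}$, $q=n^{-\beta}$ and $\rho=n^{\gamma-1}$ with $\alpha<\beta$. Dhawan, Mao and Wein \cite{DMW23} determined what low-degree polynomials can do there. Such tests succeed below, and fail above, the threshold $\alpha=\beta\gamma$ when $\gamma<1/2$, and the threshold $\alpha=\beta/2+r(\gamma-1/2)$ when $\gamma\ge1/2$. They also pointed out that no average-case reduction was known to give hardness in this regime, since the available reductions keep $p/q$ bounded.

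We give such reductions for hypergraphs. The source problem is \emph{sparse learning parity with noise} (sparse LPN) over a field of polynomial size. Its input is a list of random linear equations in $N$ unknowns, each involving a constant number $d$ of them, and a constant fraction of the right-hand sides is corrupted. With $N^{d/2-\varepsilon}$ equations, the right-hand sides are believed to be pseudorandom. Under this assumption we prove the following.
\begin{itemize}
\item For every $r\ge3$ and $\gamma<1/2$, detection is hard on an open set of exponents $\alpha<\beta$ where it is statistically possible. For $r\ge51$ this holds for every $\gamma<r/(r+1)$.
\item For $r\ge 30$, $1-\gamma\le1/(10\sqrt r)$ and $\beta-\alpha<1-\gamma$, the line $\alpha=\beta/2+r(\gamma-1/2)$ is the exact threshold for polynomial-time detection. Moreover, recovering the planted set remains hard in a strip on the easy side of this line.
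\end{itemize}
The reductions are unconditional, and their output is within total variation distance $o(1)$ of the model of \cite{DMW23}. To our knowledge, they are the first reductions from an established hardness assumption to this model with $p/q=n^{\Omega(1)}$ in the statistically solvable range.

We do not settle the whole phase diagram. The graph case $r=2$ remains open, our result for $\gamma<1/2$ does not reach the line $\alpha=\beta\gamma$, and both reductions need $p/q<1/\rho$.

\subsection{Relation to prior work}

\paragraph{Evidence in the log-density regime.}
The regime was introduced in \cite{BCCFV10}, and its hardness was formulated as the Dense versus Random conjecture in \cite{CDK12,CDM17}. A related planted problem is used as a cryptographic assumption in \cite{ABW10}. Lower bounds are known for the Sherali--Adams hierarchy \cite{CM18}, for sum-of-squares when $r=2$ \cite{JPRX23}, and for low-degree detection \cite{DMW23} and estimation \cite{SW22,LZ22,FS26}. Each of these concerns one class of algorithms, and low-degree predictions are known to fail for some problems \cite{BHJK25}.

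\paragraph{Reductions from planted clique.}
Hajek, Wu and Xu \cite{HWX15} reduced planted clique to planted dense subgraph with $p$ a constant multiple of $q$. This was extended in \cite{BBH18,BBH19}. Reductions for tensors and hypergraphs, starting from hypergraph planted clique, appear in \cite{BB20,LZ22}. Bresler and Jiang \cite{BJ23} obtained detection-recovery gaps by reduction. None of these works produces a planted Erd\H{o}s--R\'enyi model with a polynomial ratio $p/q$.

\paragraph{Reductions from random constraint satisfaction.}
Feige \cite{Fei02} and Alekhnovich \cite{Ale03} used random constraint satisfaction problems to show that densest subgraph is hard to approximate. The closest precursor of our work is Applebaum's polynomial inapproximability for densest subhypergraph, based on local pseudorandom generators \cite{App13}. The idea of keeping a hyperedge according to the value of a random constraint comes from this line of work. However, those reductions also bias hyperedges that lie only partly in the planted set. That is harmless for worst-case hardness, but it is not the distribution studied here.

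\paragraph{Sparse LPN.}
The problem goes back to \cite{Fei02,Ale03}. Versions over large fields are used throughout cryptography; see for example \cite{ADINZ17,DIJL23,GHJS25}. Low-degree lower bounds for general moduli, and a reduction from dense noisy equations for growing $d$, are given in \cite{BBTV24}. Bresler and Harbuzova \cite{BH26} relate noisy equations of different orders by adding equations so that shared variables cancel. Lemma~\ref{lem:lengthen} is a simple instance of their idea.

\paragraph{Our approach.}
Give each vertex $v$ a secret $s_v$ in a field of size $L$, and call $v$ planted if $s_v=0$. For uniformly random coefficients $\lambda_i$, the equation $\sum_i\lambda_is_{v_i}=0$ always holds if all $r$ vertices are planted, and holds with probability exactly $1/L$ otherwise. This is the pattern we want. The difficulty is that some coefficients may vanish, which produces short equations, and short equations are easy to solve. Sparse LPN supplies only the long ones. In terms of the expansion of the planted signal in centered indicators, it supplies only the terms of high order.

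For small $\gamma$, we place the instance on a hidden subset of the vertices and show that the missing terms cannot be noticed. At the threshold for large $\gamma$, they can be noticed by anyone who knows the planted set, so they have to be generated. The reduction does this by choosing the status of a few random vertices itself. From these vertices it builds an unbiased estimate of the low-order terms, and it adds the estimate to the hypergraph. We show that the estimation error is statistically invisible, even given the planted set. The analysis uses Poisson thinning, as in \cite{HWX15}, and the second moment method for mixtures \cite{IS03}.

\subsection*{Notation}
Asymptotics are as $n\to\infty$, and implicit constants may depend on all fixed parameters. Let $[n]_r\subseteq[n]^r$ be the set of ordered $r$-tuples with distinct entries. For $w\in\R^n$ and $S\subseteq[r]$, let $w_S$ be the function $e\mapsto\prod_{i\in S}w_{e_i}$ on $[n]^r$, and let $w^{\otimes r}\defeq w_{[r]}$. Inner products of functions are sums over $[n]^r$. We write $\one$ for the all-ones vector and $\TV$ for total variation distance. A prime on a random variable denotes an independent copy.

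\section{Main results}\label{sec:main}

Fix $r\ge3$, $0<\alpha<\beta<r-1$ and $\gamma\in(0,1)$. Put $p\defeq n^{-\alpha}$, $q\defeq n^{-\beta}$, $\rho\defeq n^{\gamma-1}$ and $k\defeq\rho n$. We use three distributions on $r$-uniform hypergraphs with vertex set $[n]$.
\begin{itemize}
\item For $\calP$, draw $z_1,\dots,z_n$ i.i.d.\ from $\Ber(\rho)$ and let $Z\defeq\{v:z_v=1\}$. Given $Z$, hyperedges appear independently, with probability $p$ if contained in $Z$ and with probability $q$ otherwise.
\item $\calQ\defeq G^r(n,q)$ is the null distribution.
\item $\barQ\defeq G^r(n,\bar q)$, with $\bar q\defeq q+\rho^r(p-q)$, has the same expected number of hyperedges as $\calP$.
\end{itemize}
The \emph{advantage} of a test is the absolute difference of its acceptance probabilities under two distributions. Two sequences of distributions are \emph{computationally indistinguishable} if every family of polynomial-size circuits has advantage $o(1)$.

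\begin{definition}
Let $L$ be prime and $s\in\F_L^N$. A \emph{$d$-sparse equation with signal $\eta$} is a triple $(v,\lambda,b)$, where $v\in[N]_d$ and $\lambda\in(\F_L^\times)^d$ are uniform and independent. With probability $\eta$ we set $b=\sum_i\lambda_is_{v_i}$, and otherwise $b$ is uniform in $\F_L$. A \emph{list} of equations is generated by drawing one uniform secret $s$ and then drawing the equations independently.
\end{definition}

\begin{hypothesis}[Sparse LPN over large fields]\label{hyp}
For every $d\ge3$ and $\varepsilon>0$ there is $\eta\in(0,1)$ with the following property. For every sequence of primes $L\in[N^\varepsilon,N]$, a list of $\lfloor N^{d/2-\varepsilon}\rfloor$ $d$-sparse equations with signal $\eta$ is computationally indistinguishable from such a list with signal $0$.
\end{hypothesis}

For large $\gamma$ we need the following condition.

\begin{definition}\label{def:adm}
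Let $h\defeq\lceil(2r+1)(1-\gamma)\rceil$. The pair $(r,\gamma)$ is \emph{admissible} if $(24h+3)(1-\gamma)\le1$ and $r\ge12h+1$.
\end{definition}

Substituting $h<(2r+1)(1-\gamma)+1$ shows that $(r,\gamma)$ is admissible whenever $r\ge30$ and $1-\gamma\le1/(10\sqrt r)$. If $r\ge51$, then every $\gamma$ slightly below $r/(r+1)$ is admissible, with $h=2$. Write
\[
\alpha^*\defeq\frac\beta2+r\Big(\gamma-\frac12\Big).
\]

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item (Small $\gamma$) The distributions $\calP$ and $\calQ$ are computationally indistinguishable if
\begin{equation}\label{eq:small}
\max\{\beta-\alpha,\ \beta-2\alpha+(r-1)\gamma\}<\min\Big\{1-2\gamma,\ \frac{r-2}{r+2}\,\gamma\Big\}.
\end{equation}
\item (Large $\gamma$) The distributions $\calP$ and $\barQ$ are computationally indistinguishable if
\begin{equation}\label{eq:large}
(r,\gamma)\text{ is admissible},\qquad\beta-\alpha<1-\gamma,\qquad\alpha>\alpha^*-\frac{1-\gamma}2.
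\end{equation}
\end{itemize}
\end{theorem}

Exhaustive search solves the detection problem whenever $\alpha<(r-1)\gamma$; see Lemma~\ref{lem:scan}. For any $\gamma<1/2$, condition \eqref{eq:small} holds when $\alpha$ is slightly below $(r-1)\gamma$ and $\beta$ is slightly above $\alpha$. The first part therefore gives a statistical-computational gap for every $r\ge3$. The second part locates the threshold.

\begin{corollary}\label{cor:threshold}
Assume Hypothesis~\ref{hyp}. Let $(r,\gamma)$ be admissible and let $\beta-\alpha<1-\gamma$.
\begin{itemize}
\item (Detection) If $\alpha<\alpha^*$, then thresholding the number of hyperedges distinguishes $\calP$ from $\calQ$ with advantage $1-o(1)$. If $\alpha>\alpha^*$, then $\calP$ and $\calQ$ are computationally indistinguishable. If $\alpha=\alpha^*$, then no polynomial-size test improves on the best such threshold by more than $o(1)$.
\item (Recovery) If $\alpha^*-(1-\gamma)/2<\alpha<(r-1)\gamma$, then every polynomial-size circuit given a sample from $\calP$ outputs $Z$ with probability $o(1)$.
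\end{itemize}
\end{corollary}

The second part includes values $\alpha<\alpha^*$, at which detection is easy. According to \cite{DMW23}, the line $\alpha=\alpha^*$ borders a statistical-computational gap when $1/2<\gamma<r/(r+1)$ and $2r(\gamma-1/2)<\beta<r-2\gamma$. Corollary~\ref{cor:threshold} covers an initial segment of this interval of $\beta$, of length up to $2(1-\gamma)$. It covers the whole interval when $r\ge75$ and $\gamma\ge1-1/r$.

Finally, hardness extends to all smaller $\gamma$ by adding vertices.

\begin{corollary}\label{cor:all}
Assume Hypothesis~\ref{hyp}. For every $r\ge51$ and $0<\gamma<r/(r+1)$, there is a nonempty open set of $(\alpha,\beta)$, with $\alpha<\beta$ and $\alpha<(r-1)\gamma$, on which $\calP$ and $\calQ$ are computationally indistinguishable.
\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower} and the corollaries in Section~\ref{sec:cons}.

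\section{Detection lower bound}\label{sec:lower}

We say that \emph{$d$-sparse LPN reduces to} a pair $(\calP_1,\calP_0)$ if the following holds for some $\varepsilon>0$ and every fixed $\eta\in(0,1)$. For all large $n$ there are $N=n^{\Theta(1)}$, a prime $L\in[N^\varepsilon,N]$, and a randomized polynomial-time map on lists of $\lfloor N^{d/2-\varepsilon}\rfloor$ $d$-sparse equations. The output of this map is within $\TV$ distance $o(1)$ of $\calP_1$ when the signal is $\eta$, and of $\calP_0$ when the signal is $0$.

We set $\iota=1$ in the first case and $\iota=0$ in the second, and we write $\theta\defeq1/L$. Real parameters are rounded to polynomially many bits, at a cost of $o(1)$ in $\TV$. The proofs in this section use only the orders of $p$ and $q$, so they also apply when $p=\Theta(n^{-\alpha})$ and $q=\Theta(n^{-\beta})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under \eqref{eq:small}, Proposition~\ref{prop:small} reduces $r$-sparse LPN to $(\calP,\calQ)$. Under \eqref{eq:large}, Proposition~\ref{prop:large} reduces $(2h+1)$-sparse LPN to $(\calP,\barQ)$. Suppose that a circuit family has advantage bounded away from zero for infinitely many $n$. Composing it with the reduction contradicts Hypothesis~\ref{hyp}.
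\end{proof}

\subsection{Poisson arrays}

For a nonnegative function $f$, let $\Poi(f)$ be the law of an array indexed by $e\in[n]_r$ with independent Poisson entries of mean $f(e)$. If $f$ is random, then $\E\,\Poi(f)$ is the resulting mixture. Adding independent arrays adds their means.

We \emph{round} an array to a hypergraph by including a hyperedge if at least one of its $r!$ orderings has a positive entry. Define $\mu$ and $\Delta$ by
\[
\mu\defeq-\frac{\log(1-q)}{r!},\qquad\mu(1+\Delta)\defeq-\frac{\log(1-p)}{r!}.
\]
Then $\mu=\Theta(q)$ and $\Delta=\Theta(p/q)$. Rounding maps $\Poi(\mu)$ to $\calQ$, and it maps $\E\,\Poi(\mu+\mu\Delta z^{\otimes r})$ to $\calP$. It therefore suffices to generate these arrays.

\begin{lemma}\label{lem:poisson}
\begin{enumerate}
\item[(a)] If $f\ge0$ and $g>0$, then $\TV(\Poi(f),\Poi(g))^2\le\sum_{e\in[n]_r}(f(e)-g(e))^2/g(e)$.
\item[(b)] Let $\mu_0>0$, let $f\ge\mu_0$ be a fixed function on $[n]^r$, and let $\delta\ge-\mu_0$ be a random one. Suppose that an event $\calG$ has probability $1-o(1)$ and
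\[
\E\big[\exp(\ip{\delta}{\delta'}/\mu_0)\,;\ \calG\cap\calG'\big]\le1+o(1).
\]
Then $\TV(\E\,\Poi(f+\delta),\Poi(f))=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Pinsker's inequality, since the Kullback--Leibler divergence is $\sum_e\big(f\log(f/g)-f+g\big)\le\sum_e(f-g)^2/g$.

For (b), we may assume $f=\mu_0$, because adding an independent $\Poi(f-\mu_0)$ array cannot increase $\TV$. For the same reason we may index the arrays by all of $[n]^r$. Conditioning $\delta$ on $\calG$ changes the mixture by $o(1)$. The likelihood ratios of $\Poi(\mu_0+\delta)$ and $\Poi(\mu_0+\delta')$ with respect to $\Poi(\mu_0)$ have inner product $\exp(\ip\delta{\delta'}/\mu_0)$. Hence the conditioned mixture has $\chi^2$-divergence $o(1)$ from $\Poi(\mu_0)$.
\end{proof}

The next lemma is where the equations are used. It produces one term of the planted signal, of either sign, together with a small known background.

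\begin{lemma}\label{lem:term}
Let $T\subseteq[r]$ have size $t\ge1$, let $\eta_t>0$, and let $a:[N]_r\to[-\theta A,A]$ be given. Suppose that we have at least $2N^rA/\eta_t+\sqrt N$ $t$-sparse equations with secret $s$ and signal $\iota\eta_t$. Put $u_v\defeq1\{s_v=0\}-\theta$. In polynomial time, and without knowing $\iota$, we can compute a function $0\le g\le\theta A/\eta_t$ and an array on $[N]_r$ whose law given $s$ is within $o(1)$ of
\[
\Poi(g+\iota\,a\,u_T).
\]
The function $g$ does not depend on the equations.
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F_L$ and let $\lambda$ be uniform in $\F_L^\times$. Then $\E\,\chi(\lambda s_v)$ equals $1$ if $s_v=0$ and $-1/(L-1)$ otherwise. In both cases it equals $u_v/(1-\theta)$. By Fourier inversion, an equation on the variables $v_1,\dots,v_t$ satisfies
\begin{equation}\label{eq:bias}
\P(b=0\mid s,v)=\theta+\iota\,\bar\eta\prod_{i=1}^tu_{v_i},\qquad\text{where }\bar\eta\defeq\eta_t(1-\theta)^{1-t}\ge\eta_t.
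\end{equation}

Read a Poisson number of equations, with mean $|[N]_r|\,A/\bar\eta$. With probability $1-o(1)$ there are enough. For each equation, form $e\in[N]_r$ by putting its variables in the positions $T$ and filling the other positions uniformly at random. Each $e$ is then proposed an independent Poisson number of times, with mean $A/\bar\eta$. Accept a proposal as follows:
\begin{itemize}
\item if $a(e)\ge0$, accept with probability $a(e)/A$ when $b=0$, and reject when $b\ne0$;
\item if $a(e)<0$, accept with probability $|a(e)|/A$ when $b\neq0$, and reject when $b=0$.
\end{itemize}
By \eqref{eq:bias} and Poisson thinning, the numbers of accepted proposals are independent Poisson variables with means $g+\iota au_T$. Here $g=\theta a/\bar\eta$ where $a\ge0$, and $g=(1-\theta)|a|/\bar\eta$ where $a<0$. Both are at most $\theta A/\eta_t$.
\end{proof}

\subsection{Lower bound for small $\gamma$}

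\begin{proposition}\label{prop:small}
If \eqref{eq:small} holds, then $r$-sparse LPN reduces to $(\calP,\calQ)$.
\end{proposition}

\begin{proof}
Put $\tau\defeq\beta-2\alpha+(r-1)\gamma$, and fix $\nu$ strictly between the two sides of \eqref{eq:small}. Choose a prime $L\in[n^\nu,2n^\nu]$ and let $N\defeq\lceil2kL\rceil$. For large $n$ we have $\rho L\le1$ and $N\le n$, and also $\Delta=o(L)$.

\emph{The reduction.} Form a set $R\subseteq[n]$ by including each vertex independently with probability $\rho L$. With probability $1-o(1)$ we have $|R|\le N$, and we then identify $R$ with the first $|R|$ variables. Apply Lemma~\ref{lem:term} with $T=[r]$ and the constant function $a=A\defeq\mu\Delta(1-\theta)^{-r}$. Keep the entries indexed by tuples in $R$ and set the others to zero. The background is at most $\theta A/\eta=o(\mu)$, so we can add an independent Poisson array that raises it to $\mu$ on all of $[n]_r$. Output the rounded hypergraph.

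This uses $O(N^rp+\sqrt N)$ equations. Since $(r-1)\gamma-\alpha<\tau<\nu$, we have
\[
\frac r2(\gamma+\nu)-\alpha<\frac{r+2}2\,\nu-\frac{r-2}2\,\gamma<0.
\]
Hence $N^rp\le N^{r/2-\Omega(1)}$, as required.

\emph{Analysis.} Up to $o(1)$, the array has law $\E\,\Poi(\mu+\iota\mu\Delta\phi^{\otimes r})$, where the $\phi_v$ are i.i.d.\ and
\[
\phi_v=\begin{cases}1&\text{if }v\in R\text{ and }s_v=0,\\-1/(L-1)&\text{if }v\in R\text{ and }s_v\ne0,\\0&\text{if }v\notin R.\end{cases}
\]
This settles the case $\iota=0$.

For $\iota=1$, let $z_v\defeq1\{\phi_v=1\}$. These variables are i.i.d.\ $\Ber(\rho)$. Condition on any $z$ with $|Z|\le2k$. Each $v\notin Z$ then lies in $R$ independently with probability $(\rho L-\rho)/(1-\rho)\le\rho L$. We apply Lemma~\ref{lem:poisson}(b) with $\mu_0=\mu$ and
\[
f\defeq\mu+\mu\Delta z^{\otimes r},\qquad\delta\defeq\mu\Delta(\phi^{\otimes r}-z^{\otimes r}),\qquad\calG\defeq\{|R\setminus Z|\le N\}.
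\]
Note that $|\delta|\le\mu\Delta/(L-1)\le\mu$.

Let $J\defeq|(R\cap R')\setminus Z|$. We have $\ip\phi z=|Z|$ and $\ip\phi{\phi'}=|Z|+J/(L-1)^2$. On $\calG$ we also have $J/(L-1)^2\le k$. Therefore
\[
\frac{\ip\delta{\delta'}}\mu=\mu\Delta^2\Big[\Big(|Z|+\frac J{(L-1)^2}\Big)^r-|Z|^r\Big]\le\zeta J,\qquad\text{where }\zeta\defeq\frac{r(3k)^{r-1}\mu\Delta^2}{(L-1)^2}.
\]
Here $\zeta=O(n^\tau/L^2)=o(1)$. The variable $J$ is binomial with mean at most $n(\rho L)^2$, so
\[
\E\,e^{\zeta J}\le\exp\big(n(\rho L)^2(e^\zeta-1)\big)=\exp\big(O(n^{2\gamma-1+\tau})\big)=1+o(1).
\]
Thus, given $z$, the array is within $o(1)$ of $\Poi(f)$. Since $|Z|\le2k$ with probability $1-o(1)$, the proof is complete.
\end{proof}

\subsection{Lower bound for large $\gamma$}

\begin{proposition}\label{prop:large}
If \eqref{eq:large} holds, then $(2h+1)$-sparse LPN reduces to $(\calP,\barQ)$.
\end{proposition}

Throughout this subsection we assume \eqref{eq:large}. Let $d\defeq2h+1$ and $N\defeq n$, and choose a prime $L\in[1/(2\rho),1/\rho]$. Thus $\rho\le\theta\le2\rho$. We take $\varepsilon=(1-\gamma)/2$, so the input contains at least $n^{h+1/4}$ equations. Put
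\[
\kappa\defeq n\theta,\qquad\pi\defeq L^{-2},\qquad\Lambda\defeq\mu\Delta^2(n\theta^2)^r=\Theta\big(n^{2(\alpha^*-\alpha)}\big).
\]
The quantity $\Lambda$ is the squared signal-to-noise ratio of the number of hyperedges, up to a constant factor. We will use the following consequences of \eqref{eq:large}:
\begin{equation}\label{eq:facts}
\frac\Delta L=n^{-\Omega(1)},\qquad\frac\Lambda L=n^{-\Omega(1)},\qquad\kappa\ge L^{24h+2},\qquad L^h\le n^{1/24},\qquad r-\alpha<h.
\end{equation}
The first two restate the two inequalities in \eqref{eq:large}. The next two follow from $n\ge L^{1/(1-\gamma)}\ge L^{24h+3}$. For the last, substitute $\beta>\alpha$ in the lower bound on $\alpha$ to get $r-\alpha<(2r+1)(1-\gamma)$.

\subsubsection{Longer equations}

We need equations of every length from $d$ to $r$, all with the same secret.

\begin{lemma}\label{lem:lengthen}
Fix $t\in[d,r]$. From $\Omega(n^{h+1/4})$ $d$-sparse equations with secret $s$ and signal $\iota\eta$, we can compute in polynomial time a list of $n^h$ equations. Given $s$, this list is within $o(1)$ of $n^h$ independent $t$-sparse equations with secret $s$ and signal $\iota\eta^{t-d+1}$.
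\end{lemma}

\begin{proof}
The \emph{prefix} of an equation is its first $h$ pairs $(v_i,\lambda_i)$. There are $K\defeq|[n]_h|\,(L-1)^h$ possible prefixes, and $\Omega(n^h)\le K\le n^{h+1/24}$. Suppose first that we can request a fresh $d$-sparse equation conditioned on any prefix.

Start with a fresh equation and repeat the following step $t-d$ times. If the current equation ends with the $h$ pairs $(v_i,\lambda_i)$, request an equation whose prefix consists of the pairs $(v_i,-\lambda_i)$, and add the two equations. This cancels $h$ variables and appends $h+1$ variables. Abort if an appended variable has occurred earlier in the process.

The process aborts with probability $O(1/n)$. If it does not abort, then by symmetry the final variables are uniform in $[n]_t$, and their coefficients are independent and uniform in $\F_L^\times$. The right-hand side is correct if none of the $t-d+1$ summands was corrupted, and it is uniform otherwise. So the result is a $t$-sparse equation with the claimed signal. We run the process $2n^h$ times independently and keep the first $n^h$ results.

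It remains to serve the requests. Set aside $2n^h$ input equations to start the runs, and sort the others by prefix. Given their prefixes, these equations are independent and have the required conditional laws. By symmetry, a given step of a run requests a given prefix with probability at most $1/K$. Thus each prefix has expected demand $O(1)$, while its expected supply is $\Omega(n^{1/4-1/24})$. By Chernoff and union bounds, with probability $1-o(1)$ every prefix has demand at most $n^{1/8}$ and supply at least $n^{1/8}$.
\end{proof}

\subsubsection{The reduction}

Declare each vertex \emph{revealed} independently with probability $\pi$, and \emph{hidden} otherwise. Let $\omega_v$ indicate that $v$ is revealed. For revealed $v$, the reduction draws $x_v\sim\Ber(\theta)$ itself. For hidden $v$, define $x_v\defeq1\{s_v=0\}$. The $x_v$ are i.i.d.\ $\Ber(\theta)$ and independent of $\omega$. Put
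\[
u_v\defeq x_v-\theta,\qquad\hat u_v\defeq\frac{\omega_vu_v}\pi.
\]
The reduction knows $\hat u$, and $\E[\hat u\mid x]=u$.

We split the expansion $x^{\otimes r}=\sum_{S\subseteq[r]}\theta^{r-|S|}u_S$ into three parts. Call $S$ \emph{long for $e$} if $e_i$ is hidden for at least $d$ indices $i\in S$. Define
\begin{align*}
\Low(w)&\defeq\sum_{|S|\le4h}\theta^{r-|S|}w_S\qquad\text{for }w\in\R^n,\\
\High(e)&\defeq\sum_{|S|>4h,\ S\text{ long for }e}\theta^{r-|S|}u_S(e),\\
\Rest(e)&\defeq\sum_{|S|>4h,\ S\text{ not long for }e}\theta^{r-|S|}u_S(e).
\end{align*}
Then $x^{\otimes r}=\Low(u)+\High+\Rest$. We will generate $\High$ from the equations, replace $\Low(u)$ by $\Low(\hat u)$, and omit $\Rest$. Since $r\ge12h+1$, every $w$ with $\|w\|_\infty\le1/\pi$ satisfies
\begin{equation}\label{eq:lowsmall}
\Delta\,\|\Low(w)\|_\infty\le2^r\Delta L^{12h-r}\le\frac{2^r\Delta}L=o(1).
\end{equation}

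\begin{lemma}\label{lem:generate}
In polynomial time we can generate an array whose law, given $s$, $x$ and $\omega$, is within $o(1)$ of
\[
\Poi\big(\mu+\mu\Delta\,\Low(\hat u)+\iota\,\mu\Delta\,\High\big).
\]
\end{lemma}

\begin{proof}
Consider the pairs $T\subseteq S\subseteq[r]$ with $|S|>4h$ and $|T|\ge d$. There are at most $3^r$ of them, and we give each its own equal share of the input. Define
\[
a_{S,T}(e)\defeq\mu\Delta\,\theta^{r-|S|}\,u_{S\setminus T}(e)\cdot1\big\{T=\{i\in S:e_i\text{ is hidden}\}\big\}.
\]
This function involves $u_v$ only for revealed $v$, so the reduction can compute it. Each $u_v$ equals $1-\theta$ or $-\theta$, so the values of $a_{S,T}$ lie in $[-\theta\mu\Delta,\mu\Delta]$. Moreover,
\[
\sum_{S,T}a_{S,T}\,u_T=\mu\Delta\,\High.
\]

For each pair, apply Lemma~\ref{lem:lengthen} with $t=|T|$, and then Lemma~\ref{lem:term} with $a=a_{S,T}$ and $A=\mu\Delta$. The latter needs $O(n^{r-\alpha}+\sqrt n)=o(n^h)$ equations. Wherever $a_{S,T}\ne0$, the vertices in the positions $T$ are hidden, so the function $u_T$ in Lemma~\ref{lem:term} agrees with ours.

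Add the resulting arrays. Their total background is at most $3^r\theta\mu\Delta/\eta^r=o(\mu)$. By \eqref{eq:lowsmall}, we can add an independent Poisson array that raises the background to $\mu+\mu\Delta\Low(\hat u)$.
\end{proof}

It remains to lower the planted fraction from $\theta$ to $\rho$. Draw $y_1,\dots,y_n$ i.i.d.\ from $\Ber(\rho/\theta)$. Replace every entry $e$ with $y^{\otimes r}(e)=0$ by a fresh Poisson variable of mean $\mu$. We call this step \emph{dilution}. Finally, round the array.

\subsubsection{Bounding the total variation distance}

We first show that the omitted terms are negligible.

\begin{lemma}\label{lem:rest}
We have $\mu\Delta^2\sum_{e\in[n]_r}\E\,\Rest(e)^2=o(1)$.
\end{lemma}

\begin{proof}
Fix $e\in[n]_r$ and a set $S$ of size $j>4h$. If $S$ is not long for $e$, then at least $j-2h$ of the vertices $e_i$ with $i\in S$ are revealed. This has probability at most $2^r\pi^{j-2h}$ and is independent of $u$. Also $\E\,u_S(e)^2\le\theta^j$. By Cauchy--Schwarz, the quantity in the statement is at most
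\[
8^r\mu\Delta^2n^r\max_{j>4h}\theta^{2r-j}\pi^{j-2h}=8^r\Lambda\max_{j>4h}L^{4h-j}\le\frac{8^r\Lambda}L.
\]
This is $o(1)$ by \eqref{eq:facts}.
\end{proof}

The next lemma is the main estimate. It says that centered errors in the low-order terms cannot be detected.

\begin{lemma}\label{lem:low}
Fix $w\in[-1,1]^n$ with $\|w\|^2\le2\kappa$. Let $\xi\in\R^n$ have independent centered coordinates such that
\[
|\xi_v|\le\frac1\pi,\qquad|w_v+\xi_v|\le\frac1\pi,\qquad\E\,\xi_v^2\le\frac1\pi,\qquad\sum_v\E\,\xi_v^2\le\frac{2\kappa}\pi.
\]
Put $\delta\defeq\mu\Delta\,(\Low(w+\xi)-\Low(w))$. Then $|\delta|\le\mu/2$ for large $n$, and every fixed $f\ge\mu$ satisfies
\[
\TV\big(\E\,\Poi(f+\delta),\Poi(f)\big)=o(1).
\]
The bound is uniform in $w$, $f$ and the law of $\xi$.
\end{lemma}

\begin{proof}
The bound on $|\delta|$ follows from \eqref{eq:lowsmall}. Let $\sigma\defeq\|\theta\one\|=\theta\sqrt n$ and $B\defeq L^{3/2}$, so that $B\sigma=\sqrt{\kappa/\pi}$ and $\Lambda=\mu\Delta^2\sigma^{2r}$. Define
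\[
\calG\defeq\big\{\|\xi\|\le2B\sigma,\quad|\ip\xi w|\le B\sigma\log n,\quad|\ip\xi\one|\le B\sigma\log n\big\}.
\]
Both inner products have mean zero and variance at most $2B^2\sigma^2$. The variable $\|\xi\|^2$ has mean at most $2\kappa/\pi$ and variance at most $2\kappa/\pi^3$. Since $\kappa\pi\to\infty$, Chebyshev's inequality gives $\P(\calG)=1-o(1)$.

Expanding the products shows that $\delta/(\mu\Delta)$ is a sum of at most $3^r$ tensors $a_1\otimes\dots\otimes a_r$ with $a_i\in\{\theta\one,w,\xi\}$. In each tensor, at most $4h$ factors differ from $\theta\one$, and at least one factor is $\xi$. Assign the weight $[\theta\one]\defeq\sigma$ to $\theta\one$, and the weight $2B\sigma$ to each of $w$, $\xi$ and $\xi'$. On $\calG\cap\calG'$, every vector has norm at most its weight.

Let $Y\defeq\pi\ip\xi{\xi'}/\sqrt\kappa$. On $\calG$ we have
\[
\frac{|\ip\xi{\xi'}|}{[\xi][\xi']}=\frac{|Y|}{4\sqrt\kappa},\qquad\frac{|\ip\xi w|}{[\xi][w]}\le\frac{\log n}{4B\sigma},\qquad\frac{|\ip\xi{\theta\one}|}{[\xi][\theta\one]}\le\frac{\log n}{2\sqrt n}.
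\]
All three ratios are at most $(|Y|+\log n)/\sqrt\kappa$. Now take one tensor from $\delta$ and one from $\delta'$. Their inner product is a product of $r$ inner products of vectors. We use the last bound at one position where the first tensor has the factor $\xi$, and Cauchy--Schwarz at the other positions. Summing over all pairs of tensors gives, on $\calG\cap\calG'$,
\[
\frac{|\ip\delta{\delta'}|}\mu\le9^r\mu\Delta^2\sigma^{2r}(2B)^{8h}\,\frac{|Y|+\log n}{\sqrt\kappa}=\Gamma\,(|Y|+\log n),
\]
where, by \eqref{eq:facts},
\[
\Gamma\defeq9^r\,2^{8h}\,\frac{\Lambda L^{12h}}{\sqrt\kappa}=O(\Lambda/L)=n^{-\Omega(1)}.
\]

The variable $Y$ is a sum of independent centered terms. Each is bounded by $1/(\pi\sqrt\kappa)\le1$, and their total variance is at most $(\pi^2/\kappa)(1/\pi)(2\kappa/\pi)=2$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we get $\E\,e^{\pm Y}\le e^2$. Jensen's inequality then yields
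\[
\E\big[\exp(\ip\delta{\delta'}/\mu)\,;\ \calG\cap\calG'\big]\le n^\Gamma\,\E\,e^{\Gamma|Y|}\le(2e^2n)^\Gamma=1+o(1).
\]
Lemma~\ref{lem:poisson}(b) completes the proof.
\end{proof}

Finally, we check the effect of dilution in the null case.

\begin{lemma}\label{lem:dilute}
Diluting and rounding $\Poi(\mu+\mu\Delta\theta^r)$ gives a distribution within $o(1)$ of $\barQ$.
\end{lemma}

\begin{proof}
Let $\bar y\defeq\rho/\theta$ and $\bar\mu\defeq\mu+\mu\Delta\rho^r$. The diluted array has law $\E\,\Poi(\bar\mu+\delta)$, where $\delta\defeq\mu\Delta\theta^r(y^{\otimes r}-\bar y^r)$. Put
\[
U_1\defeq\frac{\ip y{y'}}n,\qquad U_2\defeq\frac{\bar y\ip y\one}n,\qquad U_3\defeq\frac{\bar y\ip{y'}\one}n.
\]
Each $U_i$ is an average of $n$ independent $[0,1]$-valued variables with mean $\bar y^2$. We have
\[
\frac{|\ip\delta{\delta'}|}{\bar\mu}\le\Lambda\,\big|U_1^r-U_2^r-U_3^r+\bar y^{2r}\big|\le r\Lambda\sum_{i=1}^3|U_i-\bar y^2|.
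\]
Hoeffding's lemma gives $\E\exp(\sqrt n\,|U_i-\bar y^2|)\le2e^{1/8}$. Also $\Lambda=o(L)=o(\sqrt n)$. By the inequalities of H\"older and Jensen,
\[
\E\exp(\ip\delta{\delta'}/\bar\mu)\le(2e^{1/8})^{3r\Lambda/\sqrt n}=1+o(1).
\]
Lemma~\ref{lem:poisson}(b) shows that the diluted array is within $o(1)$ of $\Poi(\bar\mu)$.

Rounding $\Poi(\bar\mu)$ gives $G^r(n,q^*)$, where
\[
\log(1-q^*)=(1-\rho^r)\log(1-q)+\rho^r\log(1-p).
\]
By Taylor's theorem, $|q^*-\bar q|=O(\rho^rp^2)$. The Kullback--Leibler divergence of $G^r(n,q^*)$ from $\barQ$ is therefore $O(n^r\rho^{2r}p^4/q)=O(\Lambda p^2)$. This is $o(1)$, because $\alpha>r-h>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Suppose first that $\iota=0$. Apply Lemma~\ref{lem:low} with $w=0$, $\xi=\hat u$ and $f=\mu+\mu\Delta\theta^r$. Its conditions hold because the $\hat u_v$ are i.i.d.\ and centered, with $\E\,\hat u_v^2\le\theta/\pi$. Since $\Low(0)=\theta^r$, we have $f+\delta=\mu+\mu\Delta\Low(\hat u)$. So the array of Lemma~\ref{lem:generate} is within $o(1)$ of $\Poi(f)$. By Lemma~\ref{lem:dilute}, the output is within $o(1)$ of $\barQ$.

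Now suppose that $\iota=1$. Put
\[
f\defeq\mu+\mu\Delta x^{\otimes r},\qquad\delta\defeq\mu\Delta\,(\Low(\hat u)-\Low(u)).
\]
The array of Lemma~\ref{lem:generate} has mean function $f+\delta-\mu\Delta\Rest$, and $f+\delta\ge\mu/2$ by \eqref{eq:lowsmall}. By Lemmas~\ref{lem:poisson}(a) and~\ref{lem:rest}, its law is within $o(1)$ of $\E\,\Poi(f+\delta)$.

With probability $1-o(1)$ we have $\|u\|^2\le\sum_vx_v+n\theta^2\le2\kappa$. Condition on such an $x$, and apply Lemma~\ref{lem:low} with $w=u$ and $\xi_v=u_v(\omega_v/\pi-1)$. Its conditions hold because $\omega$ is independent of $x$ and $\E\,\xi_v^2\le u_v^2/\pi$. It follows that the array is within $o(1)$ of $\E\,\Poi(\mu+\mu\Delta x^{\otimes r})$.

Dilution maps this law to $\E\,\Poi(\mu+\mu\Delta z^{\otimes r})$, where the variables $z_v\defeq x_vy_v$ are i.i.d.\ $\Ber(\rho)$. Rounding then gives $\calP$.
\end{proof}

\section{Consequences for detection and recovery}\label{sec:cons}

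We begin with the standard analysis of exhaustive search.

\begin{lemma}\label{lem:scan}
Suppose $\alpha<(r-1)\gamma$, and let $m\defeq\frac12\,p\,(k/2r)^r$. Call a vertex set \emph{dense} if it has at most $2k$ vertices and contains at least $m$ hyperedges. With probability $1-o(1)$, the set $Z$ is dense under $\calP$, and there is no dense set under $\calQ$ or $\barQ$.
\end{lemma}

\begin{proof}
The assumption gives $m\ge k\,n^{\Omega(1)}$. Under $\calP$, we have $k/2\le|Z|\le2k$ with probability $1-o(1)$. The number of hyperedges in $Z$ is then binomial with mean at least $2m$, which proves the first claim.

Since $q\le\bar q=o(p)$, under $\calQ$ or $\barQ$ a fixed set of at most $2k$ vertices contains $o(m)$ hyperedges in expectation. By the Chernoff bound, it is dense with probability at most $e^{-m}$. A union bound over at most $(n+1)^{2k}$ sets proves the second claim.
\end{proof}

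\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $\gamma\ge1/2$ and $\alpha<\alpha^*$, it is shown in \cite[Proposition~4.1]{DMW23} that the standard deviations of the number of hyperedges under $\calP$ and $\calQ$ are of smaller order than the difference of its means. Chebyshev's inequality gives the first claim.

For $\alpha\ge\alpha^*$, Theorem~\ref{thm:main} shows that every polynomial-size test has the same advantage between $\calP$ and $\calQ$ as between $\barQ$ and $\calQ$, up to $o(1)$. The latter advantage is at most $\TV(\barQ,\calQ)$. A threshold on the number of hyperedges attains this value, because the likelihood ratio of $\barQ$ to $\calQ$ is increasing in that number. Moreover, the Kullback--Leibler divergence of $\barQ$ from $\calQ$ is
\[
O(n^r\rho^{2r}p^2/q)=O\big(n^{2(\alpha^*-\alpha)}\big).
\]
Hence $\TV(\barQ,\calQ)=o(1)$ when $\alpha>\alpha^*$. This proves the remaining claims on detection.

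For recovery, run the given circuit and accept if its output is a dense set. By Lemma~\ref{lem:scan}, this test accepts with probability $o(1)$ under $\barQ$. By Theorem~\ref{thm:main}, the same is true under $\calP$. Since $Z$ is dense with probability $1-o(1)$, the circuit outputs $Z$ with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Choose $\gamma_1\in(\gamma,r/(r+1))$ with $(r,\gamma_1)$ admissible. Consider the open set of $(\alpha_1,\beta_1)$ such that
\[
0<\beta_1-\alpha_1<1-\gamma_1,\qquad\frac{\beta_1}2+r\Big(\gamma_1-\frac12\Big)<\alpha_1<(r-1)\gamma_1,\qquad\beta_1<r-1.
\]
It is nonempty: since $r(2\gamma_1-1)<(r-1)\gamma_1$, we can take $\alpha_1$ between these two numbers and $\beta_1$ slightly above $\alpha_1$. Put $(\alpha,\beta)\defeq(\gamma/\gamma_1)(\alpha_1,\beta_1)$. Then $\alpha<\beta$ and $\alpha<(r-1)\gamma$.

Let $n_1\defeq\lceil(2k)^{1/\gamma_1}\rceil$ and $\rho_1\defeq n_1^{\gamma_1-1}$. Then $p=\Theta(n_1^{-\alpha_1})$ and $q=\Theta(n_1^{-\beta_1})$, and $\rho\le\rho_1$ for large $n$. By Proposition~\ref{prop:large} and the proof of Corollary~\ref{cor:threshold}, the planted and null distributions on $n_1$ vertices with parameters $(p,q,\rho_1)$ are computationally indistinguishable.

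Given a hypergraph $H_1$ on $n_1$ vertices, form $R\subseteq[n]$ by including each vertex independently with probability $\rho/\rho_1$. We have $\E|R|=k/\rho_1\le n_1/2$, so $|R|\le n_1$ with probability $1-o(1)$. Copy onto $R$ the subhypergraph induced by the first $|R|$ vertices of $H_1$. Include each hyperedge not contained in $R$ independently with probability $q$. Up to $o(1)$ in $\TV$, this maps the two distributions on $n_1$ vertices to $\calP$ and $\calQ$.
\end{proof}

\end{document}
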